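# Toroidal and higher-genus black holes with arbitrarily weak violations of the energy conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary, asymptotically flat black hole in four dimensions needs exotic matter if its horizon is not a sphere. We show that this matter can be arbitrarily close to ordinary matter at every point. For each $\varepsilon>0$ we construct a smooth static toroidal black hole with non-negative energy density $\rho$, in which all the standard pointwise energy conditions fail by at most $\varepsilon\rho$. The geometry has no thin shells, is vacuum near the horizon and is exactly Schwarzschild outside a compact region. The result is optimal, since $\varepsilon=0$ is forbidden by topological censorship. We extend it to horizons of any genus and any number of components, and we determine all the orientable exterior topologies that can occur. In particular, knotted or linked horizons always require negative energy densities.

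## 1 Introduction

The topology of a black hole is one of the places where the energy conditions show most directly. Under the dominant energy condition a stationary horizon is a sphere [2], and the null energy condition already forces the exterior to be simply connected [3, 4]. These theorems say that a toroidal black hole needs exotic matter. They do not say how exotic it has to be.

Barceló, García-Moreno and Jiménez Cano [1] recently built a static toroidal black hole that is vacuum near the horizon and has no naked singularities. Their model contains a thin shell that cannot be removed within their ansatz, and its outer region is flat, so the total mass is zero. Their examples also contain regions of negative energy density. They leave open the removal of the shell and the use of a massive exterior.

We settle both points and reduce the violation of the energy conditions as far as the theorems allow. For every $\varepsilon>0$ we obtain toroidal black holes whose energy density and principal pressures, measured by static observers, satisfy

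$$
\rho\ge0,\qquad |p_i|\le(1+\varepsilon)\rho,\qquad (1+\varepsilon)\rho+p_1+p_2+p_3\ge0 \tag{1.1}
$$

everywhere. Equivalently, adding static dust of density $\varepsilon\rho$ to the energy-momentum tensor restores the null, weak, dominant and strong energy conditions simultaneously. Condition (1.1) is pointwise and scale invariant, so it cannot be met by rescaling a solution or by confining the exotic matter to a small region.

The same holds for horizons of every genus. More precisely, we prove that for any $\varepsilon>0$ the exterior topologies compatible with (1.1) are exactly those compatible with $\rho\ge0$ alone.

The article is organized as follows. Sec. 2 collects earlier results. Sec. 3 builds the toroidal black hole from a solid torus bounded by a horizon, a neck, an asymptotically flat region and a vacuum collar. Sec. 4 treats general topologies, and Sec. 5 contains our conclusions.

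**Notation and conventions.** The signature is $(-,+,+,+)$ and we use geometrized units. We absorb the factor $8\pi$ into $\rho$ and $p_i$, so that they are components of the Einstein tensor. We fix $0<\varepsilon\le1$, which loses no generality. We also fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The unit round metric on $S^2$ is $d\Omega^2$. Handlebodies are orientable, and the ball is the handlebody of genus zero.

## 2 Overview of previous literature

### 2.1 General results

We will use two published theorems.

**Topological censorship** [3, 4]. If a stationary spacetime with one asymptotically flat end has a globally hyperbolic domain of outer communication and obeys the null energy condition, then that domain is simply connected.

**Classification of Carlotto and Li** [5, Thm. 1.1]. A compact, connected, orientable 3-manifold with boundary carries a metric of positive scalar curvature with strictly mean-convex boundary if and only if it is a connected sum of handlebodies, spherical space forms $S^3/\Gamma$ and copies of $S^2\times S^1$.

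The existence part of the second theorem relies on the necks of Gromov and Lawson [6], a technique that Hoelzel [7] extended to other curvature conditions. Our gluing follows the same strategy. Those results concern a Riemannian metric only, whereas (1.1) also involves the lapse. We will see in Subsec. 4.1 that the usual round neck fails on a horizon.

### 2.2 Non-spherical horizons: previous constructions

Locally there is no restriction on a vacuum horizon. Geroch and Hartle [8] described the static axisymmetric case, including tori. Horizons of constant curvature and any genus occur in classical static solutions [9]. Every real-analytic surface is the horizon of a local vacuum spacetime, by work of Moncrief [10] and of Kröncke and Petersen [11].

Reaching an asymptotically flat region is harder. Peters [12] found that Thorne's toroidal solution [13] has a singular ring whenever its horizon is regular. Kleihaus, Kunz and Radu [14] wrote down a line element with a toroidal horizon, studied further in [15], whose energy density is negative on and outside the horizon. The model of [1] joins a flat toroidal horizon to Minkowski space through an interpolating region and one or two shells.

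For wormholes, Visser, Kar and Dadhich [16] showed that a volume integral of the violation can be made arbitrarily small. We know of no earlier non-spherical, asymptotically flat black hole satisfying (1.1) with small $\varepsilon$.

## 3 Building toroidal black holes

Consider a static metric $ds^2=-N^2dt^2+g$, with $g$ a Riemannian metric on a 3-manifold. Its source is the pair $T=(\rho,P)$, where

$$
\rho=\tfrac12R[g],\qquad P=\mathrm{Ric}[g]-\tfrac12R[g]\,g+N^{-1}\big(g\,\nabla^2N-\nabla\nabla N\big),
$$

and the $p_i$ are the eigenvalues of $P$. Define

$$
\mathcal C=\{(\rho,P):\ |p_i|<(1+\varepsilon)\rho,\quad (1+\varepsilon)\rho+p_1+p_2+p_3>0\}.
$$

This is an open convex cone, and its closure is described by (1.1). We call a static metric *admissible* if $T\in\mathcal C$ everywhere. Admissibility is preserved by independent constant rescalings of $g$ and $N$.

It is convenient to use the Riemannian metric $\hat g=N^2dt^2+g$, whose mixed Einstein tensor is $\mathrm{diag}(-\rho,P)$. A compact boundary component $\Sigma$ is a *horizon* of surface gravity $\kappa$ if $\hat g$ extends smoothly over $\Sigma$ when $\tau=\kappa t$ is treated as a polar angle. In terms of the distance $r$ to $\Sigma$ this means (see e.g. [17])

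$$
\hat g=dr^2+r^2e^{2\nu}d\tau^2+h_r, \tag{3.1}
$$

where $\nu$ and $h_r$ are smooth in $r^2$ and on $\Sigma$, and $\nu|_{r=0}=0$. Near $\Sigma$, static metrics are thus smooth four-dimensional metrics invariant under the group $O(2)$ of rotations and reflections of $\tau$. Small $C^2$ perturbations of $\hat g$ within this class, on compact sets, preserve admissibility.

Let $X$ be a compact, connected, orientable 3-manifold with non-empty boundary. A *static black hole modelled on $X$* is a static metric on $X$ minus an interior point, with the following properties:

- $N>0$ in the interior, and each boundary component is a horizon.
- The puncture is an asymptotically flat end: $N\to1$ and $\partial^j(g-\delta)=O(|x|^{-\alpha-j})$ for $j\le2$ and some $\alpha>0$.

The coordinates $r\sinh\kappa t$ and $r\cosh\kappa t$ extend such a spacetime through a bifurcate Killing horizon. The optical metric $g/N^2$ is complete, so the static region is globally hyperbolic. All its points can exchange signals with infinity, and a causal curve that crosses the future horizon cannot return. The static region is therefore the domain of outer communication, and the Killing horizon is the event horizon.

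### 3.1 A solid torus bounded by a horizon

We start from the family

$$
ds^2=A^2(dy^2+\gamma),\qquad A=e^{-cy},\qquad \gamma=-e^{2\psi(b)}f(b)\,dt^2+\frac{db^2}{f(b)}+b^2d\varphi^2, \tag{3.2}
$$

with $c$ constant and $\varphi\sim\varphi+2\pi$. It is a cone for $c>0$ and a cylinder for $c=0$.

The components of the Einstein tensor along $\gamma$ are $G[\gamma]+c^2\gamma$. The mixed $yy$ component is the trace of the other three. Using the Bianchi identity of $\gamma$ to find $p_\varphi$, and omitting a common factor $A^{-2}$, we get

$$
\begin{aligned}
\rho&=-\frac{f'}{2b}-c^2, & p_b&=-\rho+\frac{f\psi'}{b},\\
p_\varphi&=(b\,p_b)'+(\rho+p_b)\frac{b^2(p_b-c^2)}{f}, & p_y&=-\rho+p_b+p_\varphi .
\end{aligned} \tag{3.3}
$$

Set

$$
B=\frac{2}{\sqrt\varepsilon},\qquad q(b)=\frac1{1+b^2},\qquad \sigma(b)=\frac8\varepsilon\,\chi(b/B),\qquad \lambda_0=\frac{\varepsilon^2}{400},\qquad c_0=\frac{\varepsilon}{16}.
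$$

For $0\le\lambda\le\lambda_0$ and $0\le c\le c_0$, with $(\lambda,c)\ne(0,0)$, define $\gamma_{\lambda,c}$ by

$$
f=1-c^2b^2-\lambda\Big[\log(1+b^2)+2\int_0^b s\,\sigma(s)\,ds\Big],\qquad \psi=\lambda\int_0^b\frac{s\,\sigma(s)}{f(s)}\,ds. \tag{3.4}
$$

The logarithm is the one that appears in the field of a point charge in $2+1$ gravity [18]. The function $\sigma$ adds a string-like core.

**Lemma 1.**

*(a) The function $f$ has a unique positive zero $b_h>2B$, which is a horizon of $\gamma_{\lambda,c}$. The Riemannian versions $\hat\gamma_{\lambda,c}$ form a smooth family of metrics on $S^3$, and $\hat\gamma_{0,c}$ is round with radius $1/c$.*

*(b) The source of (3.2) is $T=\lambda A^{-2}S_{\lambda,c}$. Here $S_{\lambda,c}$ takes values in $\mathcal C$ and is jointly continuous in the point and the parameters, including at $\lambda=0$.*

*Proof.* On $[0,2B]$ we have $b^2\le16/\varepsilon$. Hence $c^2b^2\le\varepsilon/16$, and the bracket in (3.4) is at most $144/\varepsilon^2$. On this interval it follows that

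$$
f>\tfrac12,\qquad E:=\frac{b^2(\lambda q+c^2)}{f}\le2\Big(\lambda+\frac{\varepsilon}{16}\Big)<\frac\varepsilon4. \tag{3.5}
$$

(a) We have $f'<0$ for $b>0$, and $f\to-\infty$. So $b_h$ exists, exceeds $2B$ and depends smoothly on the parameters. The function $\psi$ is constant for $b\ge2B$.

Write $f=(1-b^2/b_h^2)F$, with $F$ positive and smooth in $b^2$. The surface gravity of $\gamma$ is $\kappa_\gamma=e^{\psi}F/b_h$, evaluated at $b_h$. With $b=b_h\sin\theta$ and $\tau=\kappa_\gamma t$,

$$
\hat\gamma=\frac{e^{2\psi}F}{\kappa_\gamma^2}\cos^2\theta\,d\tau^2+\frac{b_h^2}{F}\,d\theta^2+b_h^2\sin^2\theta\,d\varphi^2 .
$$

The coefficients of $\cos^2\theta\,d\tau^2$, $d\theta^2$ and $\sin^2\theta\,d\varphi^2$ are smooth in $\sin^2\theta$ and in the parameters. The first two agree at $\theta=\pi/2$, and the last two agree at $\theta=0$. This is a smooth family of metrics on $S^3=\{(\cos\theta\,e^{i\tau},\sin\theta\,e^{i\varphi})\}$. For $\lambda=0$ all three coefficients equal $c^{-2}$.

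(b) Insert (3.4) in (3.3) and use $(bq)'=2q^2-q$. With $D=2q^2+\sigma E$, where $\sigma E:=0$ for $b\ge 2B$, we find

$$
S_{\lambda,c}:\qquad \rho=q+\sigma,\qquad p_b=-q,\qquad p_\varphi=q-D,\qquad p_y=-\rho-D. \tag{3.6}
$$

In particular $\rho+p_b+p_\varphi+p_y=-2D$. All the inequalities defining $\mathcal C$ therefore follow from $0<2D<\varepsilon\rho$.

By (3.5), $2\sigma E\le\varepsilon\sigma/2$. For $b\le B$ we have $4q^2\le4=\varepsilon\sigma/2$. For $b\ge B$ we have $4q^2<\varepsilon q$. In both cases $2D<\varepsilon(q+\sigma)$. ∎

Taking $(\lambda,c)=(\lambda_0,0)$ and making $y$ periodic gives an **admissible solid torus**. Its boundary $b=b_h$ is a horizon with a flat induced metric.

### 3.2 Necks

The next lemma opens a cylindrical end at any point. The toroidal black hole only needs case (a). Case (b) is what allows higher genus.

**Lemma 2.** *Let a static metric be admissible and let $x_0$ be a point. The metric can be modified in an arbitrarily small punctured neighborhood of $x_0$, remaining admissible, so that the puncture becomes a half-cylinder of the following form, for some $a>0$.*

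*(a) If $x_0$ is an interior point,*

$$
ds^2=-N(x_0)^2dt^2+d\ell^2+a^2d\Omega^2. \tag{3.7}
$$

*(b) If $x_0$ lies on a horizon,*

$$
\hat g=d\ell^2+a^2\hat\gamma_{\lambda_0,0}. \tag{3.8}
$$

*Proof.* In case (a), normalize $N(x_0)=1$ and use $t$ together with normal coordinates of $g$ at $x_0$. In case (b), use normal coordinates of $\hat g$ at $x_0$, in which $O(2)$ acts linearly on the first factor of $\mathbb R^2\times\mathbb R^2$. In this proof $r$ is the radius in the normal coordinates. In both cases $\hat g=\delta+e$, with $e$ smooth and $e=O(r)$. All the modifications below are invariant under translations and reflections of time, so the metric remains static.

Let $\mathcal G[\hat g]$ denote the Einstein tensor in the orthonormal frame $\hat g^{-1/2}\partial_\mu$. This frame respects the splitting into time and space, so we can read $\mathcal G$ as a pair $(\rho,P)$. It has the structure

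$$
\mathcal G[\hat g]=\mathsf a(\hat g)\,\partial^2\hat g+\mathsf b(\hat g)\,\partial\hat g\,\partial\hat g \tag{3.9}
$$

with smooth coefficients.

*Step 1: creating a cone.* Let $\omega_\lambda=(1-\lambda)d\Omega^2$ in case (a), and $\omega_\lambda=c_0^2\hat\gamma_{\lambda,c_0}$ in case (b). In both cases $\omega_0$ is the unit round metric. Put $\eta=r^2(\omega_\lambda-\omega_0)$. Its Cartesian components are homogeneous of degree zero, so $|\partial^j\eta|\le C\lambda r^{-j}$ for $j\le2$.

The metric $\delta+\eta$ is a cone, and

$$
\mathcal G[\delta+\eta]=\lambda r^{-2}S,
$$

where $S$ stays in a fixed compact subset of $\mathcal C$ for $0<\lambda\le\lambda_0$. In case (b) this is Lemma 1, with $r=A/c_0$. In case (a), $S$ has $\rho=-p_r=(1-\lambda)^{-1}$ and no tangential pressure.

By (3.9), the terms that mix $e$ and $\eta$ are $O(\lambda/r)$. Therefore

$$
\mathcal G[\hat g+\eta]=\mathcal G[\hat g]+\lambda r^{-2}\big(S+O(r)\big),
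$$

uniformly in $\lambda$. Fix $r_0$ so small that $S+O(r)$ stays in a compact subset of $\mathcal C$ for $r\le r_0$. There the right-hand side is a sum of two elements of $\mathcal C$, so it lies in $\mathcal C$.

Now consider $\hat g+\chi(r/r_0)\eta$. On $r_0\le r\le2r_0$ it converges to $\hat g$ in $C^2$ as $\lambda\to0$. It is therefore admissible for some $\lambda=\lambda_1>0$, which we fix.

*Step 2: making the cone exact.* For $r_1\ll r_0$, replace $e$ by $(1-\chi(r/r_1))e$. The $j$-th derivatives of this tensor are $O(r^{1-j})$, uniformly in $r_1$. By (3.9), $r^2\mathcal G=\lambda_1S+O(r_1)$ on $r\le2r_1$. This lies in $\mathcal C$ if $r_1$ is small enough. For $r\le r_1$ the metric is now exactly $\delta+\eta$.

*Step 3: from the cone to a cylinder.* In case (b), the cone is $A^2(dy^2+\hat\gamma_{\lambda_1,c_0})$, with $d\log A/dy=-c_0$. Shift $y$ so that $y\ge-1$ lies inside the exact cone. Choose a smooth path $(\lambda(s),c(s))$ in $[\lambda_1,\lambda_0]\times[0,c_0]$, equal to $(\lambda_1,c_0)$ for $s\le0$ and to $(\lambda_0,0)$ for $s\ge1$. For small $\zeta>0$ set

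$$
\hat g=A^2\big(dy^2+\hat\gamma_{\lambda(\zeta y),\,c(\zeta y)}\big),\qquad \frac{d\log A}{dy}=-c(\zeta y).
$$

At any $y_*$, the 2-jet of $A(y_*)^{-2}\hat g$ differs by $O(\zeta)$ from that of the cone with the parameters frozen at $y_*$. By Lemma 1, the sources of these cones fill a compact subset of $\mathcal C$. So the metric is admissible for small $\zeta$. For $y\ge1/\zeta$ it is (3.8).

In case (a), take

$$
ds^2=-dt^2+A^2(dy^2+d\Omega^2),\qquad \frac{d\log A}{dy}=-c(y). \tag{3.10}
$$

Its source is

$$
A^2\rho=1-c^2+2c',\qquad A^2p_y=-(1-c^2),\qquad A^2p_\perp=-c' .
$$

It is admissible when $|c'|$ is small enough compared with $1-c^2$. Letting $c$ decrease slowly from $\sqrt{1-\lambda_1}$ to $0$ gives (3.7). ∎

### 3.3 The asymptotically flat region

**Lemma 3.** *The half-cylinder (3.7) can be modified, away from its initial part, into an end that satisfies (1.1) and is exactly Schwarzschild with positive mass outside a compact set.*

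*Proof.* In (3.10), let $c$ decrease slowly from $0$ to $-\sqrt3/2$. This leads to the admissible cone $-dt^2+\frac43dr^2+r^2d\Omega^2$, with $r=A$ increasing. Choose the unit of length so that the cone is reached at some $r<1$. Continue it as

$$
ds^2=-N^2dt^2+\frac{dr^2}{1-\mu/r}+r^2d\Omega^2,
$$

where

$$
\mu=\frac12\int_0^r\chi(s)\,ds-\frac{r\chi}{4},\qquad z:=\frac{rN'}{N}=\frac{\mu/r-\chi/4}{2(1-\mu/r)} .
$$

For $r\le1$ this is the cone. Since $\chi$ is non-increasing, $\chi/4\le\mu/r\le1/2$, and hence $0\le z\le1/2$. The Einstein equations give

$$
r^2\rho=\frac{\chi-r\chi'}4,\qquad r^2p_r=-\frac\chi4,\qquad r^2p_\perp=-\frac{r\chi'(1+z)}8 .
$$

Thus $-\rho\le p_r\le0\le p_\perp\le\rho$, and (1.1) holds in this region even with $\varepsilon=0$. For $r\ge2$ the metric is Schwarzschild, with $2M=\mu(2)>0$. ∎

### 3.4 The vacuum region around the horizon

We now remove the matter from a neighborhood of the horizon. This requires a local vacuum solution with the same horizon metric. For a flat torus it is the periodically identified Rindler metric used in [1, 8], with $\nu=0$ and $h_r$ constant.

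The next lemma covers the general case. It is the static case of the existence results in [10, 11], and we include a proof in the gauge that we need.

**Lemma 4.** *For any real-analytic metric $h$ on a closed surface $\Sigma$ there is a Ricci-flat metric of the form (3.1), defined for small $r$, with $h_0=h$ and with $\nu$ and $h_r$ analytic in $r^2$.*

*Proof.* Let $m=r^2e^{2\nu}d\tau^2+h_r$ be the metric on the level sets of $r$. Its Ricci tensor, with one index raised, involves only $\nu$, $h_r$ and their derivatives along $\Sigma$. Put $K=\frac12h_r'$ and $H=\nu'+\operatorname{tr}K$. The components of $\mathrm{Ric}[\hat g]$ tangent to the level sets vanish if and only if

$$
H'+\frac{2H}r=R[m]-H^2,\qquad K'+\frac Kr=\mathrm{Ric}[m]|_\Sigma-HK+2Kh_r^{-1}K .
$$

In an analytic chart, take as unknowns $H$, $K$, $\nu$, $h_r-h$, and the first derivatives of the last two along $\Sigma$. The system becomes

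$$
U_i'+\frac{s_i}{r}U_i=\Phi_i(x,U,\partial_xU),\qquad U|_{r=0}=0,
$$

with $\Phi_i$ analytic and $s_i\in\{0,1,2\}$.

It has a unique formal power series solution. The recursion for the coefficient of $r^j$ is that of the Cauchy–Kovalevskaya theorem, with the divisor $j$ replaced by $j+s_i\ge j$. The usual majorant therefore proves convergence. By uniqueness, the local solutions agree on overlaps, and $\nu$ and $h_r$ are even in $r$.

The remaining components $\xi=\mathrm{Ric}_{rr}$ and $\beta=\mathrm{Ric}(\partial_r,\cdot)|_\Sigma$ are analytic at $r=0$. The Bianchi identity gives

$$
\xi'+2\Big(\frac1r+H\Big)\xi+2\operatorname{div}_m\beta=0,\qquad \beta'+\Big(\frac1r+H\Big)\beta-\frac12d_\Sigma\xi=0 .
$$

By induction on the order in $r$, all their Taylor coefficients vanish. ∎

**Lemma 5.** *Let a static metric be admissible near a horizon $\Sigma$. It can be modified in an arbitrarily thin collar so that it satisfies (1.1) and is vacuum near $\Sigma$. If the horizon metric is analytic, it is left unchanged.*

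*Proof.* Analytic metrics are $C^2$-dense. Adding to $h_r$ a small tensor on $\Sigma$, cut off in $r$, we may assume that $h_0$ is analytic.

Let $(\nu^v,h^v_r)$ be the vacuum solution with this horizon metric. Write the given data as $\nu^v+r^2n$ and $h^v_r+2r^2k$, with $n$ and $k$ smooth in $r^2$. We interpolate between the two solutions using

$$
\nu=\nu^v+w(r)\,n,\qquad h_r=h_r^v+2w(r)\,k,
$$

where $w/r^2$, $w'/r$ and $w''$ are bounded.

For any metric (3.1), set $u=\nu'$ and $L=\frac12h_r^{-1}h_r'$. Both are $O(r)$. The Gauss, Codazzi and Riccati equations give

$$
\begin{aligned}
\rho&=-\operatorname{tr}L'+\dots,\qquad p_r=\frac{\operatorname{tr}L}r+\dots,\\
P|_\Sigma&=\Big(u'+\frac{2u}r\Big)I+\Big(\partial_r+\frac1r\Big)(I\operatorname{tr}L-L)+\dots,\\
P(\partial_r,\cdot)|_\Sigma&=\operatorname{div}L-d_\Sigma(u+\operatorname{tr}L)+\Big(L-u-\frac1r\Big)d_\Sigma\nu .
\end{aligned}
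$$

The dots stand for curvature terms of the level sets and for terms quadratic in $(u,L)$. Subtracting the vacuum solution, we obtain

$$
\begin{aligned}
\rho&=-w''\operatorname{tr}k,\qquad p_r=\frac{w'}r\operatorname{tr}k,\\
P|_\Sigma&=\Big(w''+\frac{2w'}r\Big)nI+\Big(w''+\frac{w'}r\Big)(I\operatorname{tr}k-k),
\end{aligned} \tag{3.11}
$$

with $n$ and $k$ evaluated at $r=0$. The errors, including the off-diagonal components, are bounded by $Cr\,(|w''|+|w'|/r+|w|/r^2)$.

The choice $w=r^2$ gives the original source $T_\Sigma$ on the horizon. Call its density $\rho_0$ and its tangential pressures $p_1,p_2$. Its normal pressure is $-\rho_0$, and (3.11) yields

$$
\operatorname{tr}k=-\frac{\rho_0}2,\qquad n=\frac{p_1+p_2+2\rho_0}{12}.
$$

For general $w$, write $w'=2rv$. Then (3.11) reads $T=v\,T_\Sigma+rv'\,Z$, where $Z$ has density $\rho_0$, zero normal pressure, and tangential pressures

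$$
\frac{5p_1-p_2-2\rho_0}{12},\qquad \frac{5p_2-p_1-2\rho_0}{12}.
$$

Their absolute values are below $\frac{8+6\varepsilon}{12}\rho_0<(1+\varepsilon)\rho_0$. Since $T_\Sigma\in\mathcal C$, we also have $p_1+p_2>-\varepsilon\rho_0$. So the density and the pressures of $Z$ add up to $(2\rho_0+p_1+p_2)/3>0$. Hence $Z\in\mathcal C$.

Take $v=1-\chi(r/r_0)$ and $w=\int_0^r2s\,v(s)\,ds$. Then $v'\ge0$ and $0\le w\le r^2v$, so

$$
T=v\,T_\Sigma+rv'\,Z+O\big(r\,(v+rv')\big),
$$

uniformly in $r_0$. The segments joining $T_\Sigma$ to $Z$, over all points of $\Sigma$, form a compact subset of $\mathcal C$. Consequently there is an $r_1$, independent of $r_0$ and as small as we wish, such that $T\in\mathcal C\cup\{0\}$ for $r\le2r_1$. The metric is vacuum for $r\le r_0$.

For $r\ge2r_0$ we have $w=r^2-C_0r_0^2$, with $C_0$ a fixed constant. Add $C_0r_0^2(1-\chi(r/r_1))$ to $w$, so that the original metric is recovered for $r\ge2r_1$. On $[r_1,2r_1]$ the new $w$ converges to $r^2$ in $C^2$ as $r_0\to0$. For small $r_0$ the metric is therefore admissible there too. ∎

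### 3.5 The complete model

**Theorem 6.** *For every $\varepsilon>0$ and $M>0$ there is a smooth, static, axisymmetric black hole with the following properties:*

1. *Its spatial exterior is $\mathbb R^3$ minus an unknotted solid torus.*
2. *Near the horizon it is the flat Rindler metric with both transverse directions periodic.*
3. *Outside a compact spatial region it is the Schwarzschild metric of mass $M$.*
4. *It satisfies (1.1) everywhere.*

*No static black hole has properties 1 and 3 and satisfies (1.1) with $\varepsilon=0$.*

*Proof.* Start with the solid torus of Subsec. 3.1. Apply Lemma 2(a) at a point of the circle $b=0$, and open the neck with Lemma 3. Then apply Lemma 5 to the flat horizon, using the Rindler solution. Each step commutes with the rotations in $\varphi$. Finally, rescale $g$ to fix the mass, and rescale $N$ so that $N\to1$.

A solid torus minus an interior point is the complement of an unknotted open solid torus in $\mathbb R^3$, which gives property 1. This exterior is not simply connected. Since (1.1) with $\varepsilon=0$ implies the null energy condition, the last claim follows from topological censorship. ∎

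## 4 Energy conditions and horizon topology

### 4.1 Developing some intuition: why the neck cannot be round

To increase the genus we must join two horizons by a neck. The Gromov–Lawson construction for $\hat g$ would produce $\mathbb R\times S^3$, whose Lorentzian version is $\mathbb R\times dS_3$. By (3.3), its pressures are $(-\rho,-\rho,-3\rho)$. This violates (1.1) by an amount that no rescaling can reduce.

Some violation in a cylinder is unavoidable. For $c=0$, Eq. (3.3) gives $\rho+p_y=p_b+p_\varphi=\nabla^2N/N$. Integrating over a cross-section $\mathcal D$,

$$
\int_{\mathcal D}N(\rho+p_y)=-\kappa\,\mathrm{length}(\partial\mathcal D)<0 .
$$

The profile (3.4) concentrates this deficit in a core whose density is larger than the deficit by a factor of order $1/\varepsilon$. Outside the core, the logarithmic tail brings $f$ to zero and creates the horizon at almost no further cost. Lemma 1 connects this neck to flat space through admissible cones, and this is what makes Lemma 2(b) possible.

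### 4.2 General result

**Theorem 7.** *Let $X$ be a compact, connected, orientable 3-manifold with non-empty boundary. The following statements are equivalent.*

*(i) $X$ is a connected sum of handlebodies, spherical space forms and copies of $S^2\times S^1$.*

*(ii) For every $\varepsilon>0$ and $M>0$ there is a smooth static black hole modelled on $X$ that satisfies (1.1), is vacuum near the horizon and is Schwarzschild of mass $M$ outside a compact region.*

*(iii) Some static black hole modelled on $X$ has $\rho\ge0$.*

*In (ii), $\varepsilon=0$ is impossible unless $X$ is simply connected.*

*Proof.* **(i) ⇒ (ii).** We first give each summand an admissible metric.

*Closed summands.* Take $N=1$. The unit round $S^3/\Gamma$ has $\rho=3$ and $p_i=-1$. The product $S^2\times S^1$ has $\rho=1$ and pressures $(-1,0,0)$. Both are admissible.

*The ball.* Apply Lemma 2(a) to the round $S^3$ and cut the cylinder at $\ell=\Lambda$. On $0\le\ell\le\Lambda$, multiply the lapse by $\Theta(1-\ell/\Lambda)$. Here $\Theta$ is smooth and positive on $(0,1]$, with $\Theta(s)=s$ near $0$ and $\Theta=1$ near $1$. The surface $\ell=\Lambda$ becomes a horizon. The source is $\rho=-p_\ell=a^{-2}$ and $p_\perp=N''/N=O(\Lambda^{-2})$, which is admissible for large $\Lambda$.

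*Handlebodies of positive genus.* Genus one is the solid torus of Subsec. 3.1. Given an admissible handlebody, take a further solid torus and apply Lemma 2(b) at a horizon point of each. Rescale $g$ and $N$ on the solid torus so that the two cylinders (3.8) have the same $a$ and the same surface gravity. They are then isometric, and we truncate and glue them. The result is an admissible metric on the boundary connected sum, which is a handlebody of genus one higher.

Next we join the summands one at a time. Apply Lemma 2(a) to both pieces, rescale one of them so that the radii and the lapses of the cylinders (3.7) agree, and glue. Either relative orientation can be used, since $S^2$ has a reflection. This gives an admissible metric on $X$.

Finally, create the asymptotically flat end with Lemmas 2(a) and 3, apply Lemma 5 to each horizon component, and rescale.

**(ii) ⇒ (iii)** is immediate.

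**(iii) ⇒ (i).** This is a standard conformal compactification argument. We have $R[g]=2\rho\ge0$, and the boundary is totally geodesic by (3.1). Asymptotic flatness gives a Sobolev inequality $\|\phi\|_{L^6}^2\le C\int|\nabla\phi|^2$ for compactly supported $\phi$, which need not vanish on $\partial X$.

Interpolate between $g$ and the flat metric on $s\le|x|\le2s$, and call the result $g_s$. The Sobolev constant of $g_s$ is bounded uniformly in $s$. The negative part of $R[g_s]$ is supported in the annulus and has $L^{3/2}$ norm $O(s^{-\alpha})$. For large $s$, Hölder's inequality then gives

$$
\int\big(8|\nabla\phi|^2+R\phi^2\big)\ge C^{-1}\|\phi\|_{L^6}^2. \tag{4.1}
$$

Multiply $g_s$ by a conformal factor equal to $1$ near $\partial X$ and to $|x|^{-4}$ far out. The new metric extends smoothly to $X$. Inequality (4.1) is conformally invariant, and it extends to all smooth $\phi$ on $X$ because a point has zero capacity.

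The lowest Neumann eigenvalue of $-8\nabla^2+R$ is therefore positive. Its positive eigenfunction defines a conformal metric with $R>0$ and minimal boundary. A further small conformal change, with positive outward derivative on $\partial X$, makes the boundary strictly mean-convex and keeps $R>0$. The theorem of Carlotto and Li gives (i).

The last statement is topological censorship. ∎

**Corollary 8.**

*(a) Every non-empty finite collection of closed orientable surfaces is the horizon of a black hole as in Theorem 7(ii), whose spatial exterior is a subset of $\mathbb R^3$.*

*(b) Consider static black holes whose spatial exterior is the complement of a tubular neighborhood of a knot or link in $\mathbb R^3$. If the link is trivial, (1.1) can be achieved for every $\varepsilon>0$. Otherwise, every such black hole has $\rho<0$ somewhere.*

*Proof.* The complement in $S^3$ of standardly embedded handlebodies lying in disjoint balls is a connected sum of handlebodies of the same genera. This proves (a) and the first part of (b).

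If $\rho\ge0$, Theorem 7 shows that the link group is a free product of finite groups and copies of $\mathbb Z$. Link groups are torsion-free, so the group is free. A link with free group is trivial [19, Ch. 1]. ∎

It is stated in [1] that, for higher genus, the exotic matter has to reach the horizon itself. Part (a) shows that this is not so without an additional hypothesis on the horizon.

## 5 Conclusions

We have constructed smooth static black holes with toroidal and higher-genus horizons, vacuum near the horizon and Schwarzschild far away. Their energy density is non-negative, and the energy conditions fail by an arbitrarily small fraction of it. The constant $1$ in the inequality $|p_i|\le\rho$ of Hawking's theorem is therefore sharp. At that value only spherical horizons occur, while any larger constant allows every genus. The topological restrictions that remain are exactly those imposed by $\rho\ge0$, and they exclude knots and links.

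As in [1], the source is defined through the Einstein equations. We have not derived it from a matter Lagrangian, and we make no claim about stability. The geometries also involve very different scales. With our constants, which are not optimized, the radius $b_h$ of the solid torus grows exponentially in $\varepsilon^{-2}$, and the horizon lies behind a narrow spherical throat. Some throat is unavoidable, because the outermost minimal surface of an asymptotically flat slice with $R\ge0$ is a union of spheres [20, Lemma 4.1].

It would be interesting to know how large the ratio of scales must be for a given $\varepsilon$, and whether the construction extends to rapidly rotating horizons.
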